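\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}

\title[Sharp convergence of curvature in Zeitlin's model]{Sharp convergence of curvature and Jacobi fields in Zeitlin's model of hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ideal flow on the sphere is geodesic motion on the group of area-preserving diffeomorphisms, and Zeitlin's model replaces that group by $\SU(N)$. Modin and Perrot showed that the sectional curvature of the model converges with error $O(N^{-1})$ for stream functions in $H^7$.

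We determine the exact order of this error for every pair of Sobolev exponents. For two stream functions in $H^s$, the curvature always converges if and only if $s\geq2$, which is the condition of finite enstrophy. The worst error on the unit ball has order $N^{4-2s}$ for $2\leq s<3$, order $N^{-2}\sqrt{\log N}$ for $s=3$, and order $N^{-2}$ for $s>3$. The proof combines an exact Gauss equation for Zeitlin's metric with an expansion of the matrix commutator that is uniform in the frequencies. As a second result, we obtain second order convergence of Jacobi fields along every smooth flow, stationary or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two ideal flows that start close together may stay close or drift apart. Since the work of Arnold~\cite{Ar}, this alternative has a geometric reading. The flows are geodesics of the kinetic energy metric on the group of volume-preserving diffeomorphisms, their infinitesimal separation is a Jacobi field, and the Jacobi field is driven by curvature. Arnold computed the curvature for the torus, and Lukatskii~\cite{Lu} did so for the sphere. Misio\l ek~\cite{Mi}, working in the framework of Ebin and Marsden~\cite{EM}, expressed it through the Gauss equation of the volume-preserving maps inside all diffeomorphisms. Preston~\cite{Pr} related Eulerian and Lagrangian instability by splitting the Jacobi equation.

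Zeitlin's model~\cite{Ze1,Ze2}, built on the quantization of Hoppe~\cite{Ho}, is a geodesic flow on $\SU(N)$. It therefore has its own curvature and its own Jacobi fields. Modin and Perrot~\cite{MP} compared these with their counterparts for the sphere, using the commutator estimates of \cite{BMS,CP}. Their first theorem bounds the difference between the two curvatures, on the plane spanned by stream functions $f$ and $g$, by
\begin{equation}\label{eq:MP}
\abs{C_N(f,g)-C(f,g)}\leq cN^{-1}\norm{f}_{H^7}^2\norm{g}_{H^7}^2 .
\end{equation}
Their second theorem gives first order convergence of Jacobi fields in $L^2$, provided that the flow and its quantization are both stationary.

Second order accuracy is known for fixed modes. It goes back to Hoppe~\cite{Ho} for the structure constants, and Flandoli, Pappalettera, and Viviani~\cite{FPV} estimated how the error in each constant depends on the degrees. Ishida and Suri~\cite{IS} used it to obtain convergence of the sectional curvature of two fixed Fourier modes on the torus. Vrabel~\cite{Vr} proved second order convergence of simple unstable eigenvalues of polynomial zonal flows. Convergence of solutions is due to Gallagher~\cite{Ga} on the torus and to Modin and Viviani~\cite{MV} on the sphere, and the Ricci curvature was studied by Lichtenfelz, Modin, and Preston~\cite{LMP}. For the sectional curvature of general stream functions, \eqref{eq:MP} is the best estimate known to us.

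This paper addresses the following question: on which Sobolev classes does the curvature converge, and how fast? We answer it for $f\in H^s$ and $g\in H^r$ with arbitrary real $s$ and $r$, with matching upper and lower bounds.

Sections~\ref{sec:euler} and~\ref{sec:zeitlin} describe the two models, and Section~\ref{sec:results} states the results. Section~\ref{sec:prelim} provides the two tools, a uniform expansion of the commutator and a Gauss equation for Zeitlin's metric. The main result is proved in Section~\ref{sec:curv}. It shows that the curvature of the model converges on exactly those Sobolev classes on which Arnold's curvature is continuous. It also shows that $H^7$ in \eqref{eq:MP} can be lowered to $H^{5/2}$ and no further, and that the error has order $N^{-2}$ above $H^3$. In Section~\ref{sec:jacobi} we use the same commutator estimate to remove both stationarity assumptions from the second theorem of \cite{MP} and to raise its order to two.

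\section{Ideal flow on the sphere}\label{sec:euler}

Let $\an{\cdot,\cdot}$ and $\norm{\cdot}$ denote the $L^2$ inner product and norm on the unit sphere $\Sp\subset\mathbb R^3$. Put $\Lambda=-\Delta$, let $V_l$ be its eigenspace with eigenvalue $l(l+1)$, and let $\Pol_\mu=V_0\oplus\dots\oplus V_\mu$. Stream functions are real and are taken modulo constants, and $\norm{f}_{H^s}=\norm{\Lambda^{s/2}f}$ is computed on the representative with zero mean. For dyadic $\lambda=1,2,4,\dots$ we write $f_\lambda$ for the part of $f$ with degrees $\lambda\leq l<2\lambda$. The constants in $\lesssim$ and $\asymp$ may depend on Sobolev exponents, but never on $N$ or on the frequencies.

The Poisson bracket is $\{f,g\}=x\cdot(\nabla f\times\nabla g)$, and the vorticity $\omega$ evolves by
\begin{equation}\label{eq:euler}
\dot\omega=\{\psi,\omega\},\qquad \Delta\psi=\omega .
\end{equation}
This is the reduced geodesic equation for the inner product $\an{\cdot,\cdot}_{H^1}$ on the Lie algebra of stream functions.

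The operators $D_i=\{x_i,\cdot\}$, $i=1,2,3$, generate the rotations. They are skew-adjoint and preserve each $V_l$. With $Df=(D_1f,D_2f,D_3f)$ we have $D^*D=\Lambda$. Hence
\begin{equation}\label{eq:Q}
Q=I-D\Lambda^{-1}D^*
\end{equation}
is the orthogonal projection of $L^2(\Sp,\mathbb R^3)$ onto the orthogonal complement of the range of $D$. It preserves each $V_l^3$. The bracket of a function with a triple is taken componentwise.

We often use the triangle rule: a rotation-equivariant bilinear map sends $V_{l_1}\times V_{l_2}$ into the sum of the $V_l$ with $\abs{l_1-l_2}\leq l\leq l_1+l_2$.

\section{The matrix model}\label{sec:zeitlin}

\subsection{Quantization}
Let $N\geq2$ and $j=(N-1)/2$. Let $U$ be the spin $j$ representation of $\SU(2)$ on $\mathbb C^N$. Its Hermitian generators are defined by $U(\gamma_i(t))=e^{-\mathrm itJ_i}$, where $\gamma_i(t)$ rotates by the angle $t$ about the $i$th axis. Thus $[J_1,J_2]=\mathrm iJ_3$. Hoppe's map $T_N$ annihilates $V_l$ for $l\geq N$. For $l<N$ it sends the spherical harmonic $\mathcal Y_{lm}$ to the matrix
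\[
(T^N_{lm})_{m_1m_2}=(-1)^{j-m_1}\sqrt{\frac{N(2l+1)}{4\pi}}
\begin{pmatrix}j&l&j\\-m_1&m&m_2\end{pmatrix}.
\]
We need two standard facts about these matrices; see \cite{RS,VMK}.

First, $T_N$ intertwines rotations with conjugation by $U$, maps real functions to Hermitian matrices, and is unitary from the complexification of $\Pol_{N-1}$ onto $\mathfrak{gl}(N,\mathbb C)$ with the inner product $\frac{4\pi}{N}\operatorname{tr}(A^\dagger B)$.

Second, let $e_0$ be a unit highest weight vector and $\mathbf n=(0,0,1)$. For $f\in V_l$ with $l<N$,
\begin{equation}\label{eq:bl}
e_0^\dagger\, T_N(f)\,e_0=b_lf(\mathbf n),\qquad b_l=\prod_{k=1}^l\sqrt{\frac{N-k}{N+k}} .
\end{equation}
This restates the value $(2j)!/\sqrt{(2j-l)!(2j+l+1)!}$ of the $3j$ symbol above at $m=0$, $m_1=m_2=j$. In particular $T_Nx_i=\hbar_NJ_i$, where
\[
\hbar_N=\frac{2}{\sqrt{N^2-1}} .
\]
This is the normalization of \cite{MV,LMP}. Corollary~\ref{cor:hbar} below covers all others, including the value $2/(N-1)$ in the arXiv version of \cite{MP}.

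\subsection{The quantized bracket and Zeitlin's metric}
Put $p_N=-\mathrm iT_N$. The sign matches our orientation and has no effect on curvature. Let $\iota_N\colon\mathfrak u(N)\to\Pol_{N-1}$ be the inverse of $p_N$ on $\Pol_{N-1}$, and let $\pi_N=\iota_Np_N$ be the projection onto $\Pol_{N-1}$. The Hoppe--Yau Laplacian~\cite{HY} is $\Delta_N=p_N\Delta\iota_N$. Zeitlin's model is the reduced geodesic equation
\begin{equation}\label{eq:zeitlin}
\dot W=\hbar_N^{-1}[P,W],\qquad \Delta_NP=W,
\end{equation}
on $\mathfrak{su}(N)$, with the bracket $\hbar_N^{-1}[\cdot,\cdot]$ and the inner product $\an{\iota_N\cdot,\iota_N\cdot}_{H^1}$.

We transfer the bracket to functions by setting
\[
\{f,g\}_N=\hbar_N^{-1}\iota_N[p_Nf,p_Ng].
\]
This is a rotation-equivariant Lie bracket on $C^\infty(\Sp)$, for which the degrees $l\geq N$ are central. In particular the $D_i$ are derivations of it. By cyclicity of the trace,
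\begin{equation}\label{eq:inv}
\an{\{f,g\}_N,h}=\an{\{h,f\}_N,g},
\end{equation}
as for the Poisson bracket. In terms of $\omega_N=\iota_NW$, equation \eqref{eq:zeitlin} is \eqref{eq:euler} with $\{\cdot,\cdot\}_N$ in place of $\{\cdot,\cdot\}$.

\section{Convergence results}\label{sec:results}

\subsection{Sectional curvature}
The Levi-Civita product on the Lie algebra of stream functions is the unique bilinear map $(a,b)\mapsto\nabla_ab$ such that $\nabla_ab-\nabla_ba=\{a,b\}$ and each $\nabla_a$ is skew for $\an{\cdot,\cdot}_{H^1}$. The Riemann tensor of Arnold's metric is
\[
R(a,b,c,d)=\an{\nabla_a\nabla_bc-\nabla_b\nabla_ac-\nabla_{\{a,b\}}c,d}_{H^1}.
\]
Let $R_N$ be defined in the same way from $\{\cdot,\cdot\}_N$. It is the Riemann tensor of Zeitlin's metric evaluated on $p_Na,p_Nb,p_Nc,p_Nd$. The quantities in \eqref{eq:MP} are the unnormalized sectional curvatures
\[
C(f,g)=R(f,g,g,f),\qquad C_N(f,g)=R_N(f,g,g,f),
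\]
which are written $C(X_f,X_g)$ and $C_N(p_Nf,p_Ng)$ in \cite{MP}. The best constant in an estimate of the form \eqref{eq:MP} is
\[
E_N(s,r)=\sup_{f,g}\frac{\abs{C_N(f,g)-C(f,g)}}{\norm{f}_{H^s}^2\norm{g}_{H^r}^2},
\]
where $f$ and $g$ range over smooth nonconstant functions. By symmetry we may assume $s\geq r$. We call such a pair \emph{admissible} if
\[
r\geq1,\qquad s+r\geq4,\qquad (s,r)\neq(3,1).
\]

\begin{theorem}\label{thm:main}
Let $s\geq r$ be real numbers, and put
\[
\rho=\min\Big\{2,\ s+r-4,\ \frac{s+2r-5}{2},\ 2r-2\Big\}.
\]
\begin{enumerate}
\item[(i)] Suppose that $(s,r)$ is admissible. Then $C$ extends continuously to $H^s\times H^r$, and $C_N(f,g)\to C(f,g)$ for all $f\in H^s$ and $g\in H^r$. For $N\geq2$,
\[
E_N(s,r)\asymp
\begin{cases}
N^{-\rho}\sqrt{\log N}&\text{if $s=3$ or $(s,r)=(5,2)$,}\\
N^{-\rho}&\text{otherwise.}
\end{cases}
\]
The convergence and the upper bound hold for the whole Riemann tensor, with any two arguments in $H^s$ and the other two in $H^r$.
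\item[(ii)] Suppose that $(s,r)$ is not admissible. Then $C$ is unbounded on the smooth functions in the unit ball of $H^s\times H^r$, and $E_N(s,r)=\infty$ for all $N$. Moreover, there are $f\in H^s$ and $g\in H^r$ with $\sup_N\abs{C_N(f,g)}=\infty$.
\end{enumerate}
\end{theorem}

For equal exponents, admissibility means $s\geq2$, and the theorem reads
\begin{equation}\label{eq:diag}
E_N(s,s)\asymp
\begin{cases}
N^{4-2s},&2\leq s<3,\\
N^{-2}\sqrt{\log N},&s=3,\\
N^{-2},&s>3.
\end{cases}
\end{equation}
When $\rho=0$, each pair converges, but not uniformly on the unit ball. This happens for two flows of finite enstrophy. It also happens for a flow with $f\in H^s$, $s>3$, and a perturbation $g$ of finite energy.

Rescaling the bracket cannot improve these rates.

\begin{corollary}\label{cor:hbar}
Replace $\hbar_N$ in the bracket by any $\tilde\hbar_N>0$, and let $\tilde E_N$ be the resulting error. For admissible $(s,r)$,
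\[
\tilde E_N(s,r)\asymp E_N(s,r)+\abs{\hbar_N^2/\tilde\hbar_N^2-1}.
\]
In particular, for $\tilde\hbar_N=\hbar_N$ and for $\tilde\hbar_N=2/(N-1)$, the estimate \eqref{eq:MP} holds with $H^s$ in place of $H^7$ if and only if $s\geq5/2$.
\end{corollary}

\begin{remark}
The normalized sectional curvature is obtained on dividing by the $H^1$ Gram determinant of the two vectors. Under $\pi_N$ this determinant changes by $O(N^{2-2r})$, and by $o(1)$ if $r=1$. Since $\rho\leq2r-2$, the convergence and the upper bound carry over to the normalized curvature of each fixed plane.
\end{remark}

\subsection{Jacobi fields along unsteady flows}
Along a solution of \eqref{eq:euler}, the split Jacobi equation \cite{Pr,MP} for the Lagrangian perturbation $\upsilon$ and the Eulerian perturbation $\zeta$ is
\begin{equation}\label{eq:jacobi}
\dot\upsilon=\{\psi,\upsilon\}+\Delta^{-1}\zeta,\qquad
\dot\zeta=\{\psi,\zeta\}+\{\Delta^{-1}\zeta,\omega\}.
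\end{equation}
Along a solution of \eqref{eq:zeitlin} it is
\begin{equation}\label{eq:jacobiN}
\dot Y=\hbar_N^{-1}[P,Y]+\Delta_N^{-1}Z,\qquad
\dot Z=\hbar_N^{-1}[P,Z]+\hbar_N^{-1}[\Delta_N^{-1}Z,W].
\end{equation}

\begin{theorem}\label{thm:jacobi}
Let $(\omega,\upsilon,\zeta)$ be any smooth mean-zero solution of \eqref{eq:euler} and \eqref{eq:jacobi} on $[0,T]$. Let $(W,Y,Z)$ solve \eqref{eq:zeitlin} and \eqref{eq:jacobiN} with initial data $p_N\omega(0)$, $p_N\upsilon(0)$, $p_N\zeta(0)$. For every integer $k\geq0$ there is a constant $c$, independent of $N$, such that
\[
\norm{\iota_NY(t)-\upsilon(t)}_{H^k}+\norm{\iota_NZ(t)-\zeta(t)}_{H^k}\leq cN^{-2},\qquad 0\leq t\leq T.
\]
The order $N^{-2}$ cannot be improved in general.
\end{theorem}

\section{Bracket expansion and the Gauss equation}\label{sec:prelim}

\subsection{A uniform expansion of the bracket}
We say that a sequence $X_N$ in a Hilbert space has \emph{type $(w,\sigma)$}, with coefficients $X$ and $X'$, if for all $N\geq2$
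\begin{equation}\label{eq:type}
\begin{gathered}
\norm{X_N}\lesssim w,\qquad \norm{X_N-X}\lesssim w(\sigma/N)^2,\\
\norm{X_N-X-N^{-2}X'}\lesssim w(\sigma/N)^3,
\end{gathered}
\end{equation}
with absolute constants. Then also $\norm{X}\lesssim w$ and $\norm{X_N-X}\lesssim w\min(1,\sigma/N)^2$.

There is a product rule. If $Y_N$ has type $(\tilde w,\sigma)$, then $\an{X_N,Y_N}$ has type $(w\tilde w,\sigma)$, with coefficients $\an{X,Y}$ and $\an{X',Y}+\an{X,Y'}$. To see this, expand the product and note that $\abs{\an{X_N-X,Y_N-Y}}\lesssim w\tilde w\min(1,\sigma/N)^4$.

Define a bidifferential operator by
\begin{equation}\label{eq:prime}
\{f,g\}'=\frac1{24}\big((n_1+n_2-n_3)^2-4n_1n_2\big)\{f,g\}.
\end{equation}
Here $n_1$, $n_2$, $n_3$ stand for $\Lambda-2$ acting on the first argument, on the second argument, and on the value of the bracket, respectively.

\begin{proposition}\label{prop:bracket}
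Let $1\leq\kappa\leq\mu$ be integers, $f\in\Pol_\kappa$, and $g\in\Pol_\mu$. Then $\{f,g\}_N$ has type $(\kappa^2\mu\norm f\norm g,\ \kappa\mu)$ in $L^2$, with coefficients $\{f,g\}$ and $\{f,g\}'$.
\end{proposition}

The proof starts from the product formula for Berezin's covariant symbols~\cite{Be}. This formula is known; see Pre\v snajder~\cite{Pre}, Klimov and Espinoza~\cite{KE}, and Koczor, Zeier, and Glaser~\cite{KZG}. We rederive it to fix conventions. Expansions in $1/N$ at fixed degrees are also known~\cite{Ho,RS,DFMS}. The point of the proposition is the dependence on $\kappa$ and $\mu$.

\begin{proof}
Assume $\norm f=\norm g=1$.

\emph{Step 1: the product formula.} On functions on $\SU(2)$ let
\[
L_iF(\gamma)=\mathrm i\frac{d}{dt}\Big|_{t=0}F(\gamma\gamma_i(t)),\qquad L_\pm=L_1\pm\mathrm iL_2 .
\]
The $L_i$ are symmetric derivations that commute with left translations. They satisfy $L_iU=UJ_i$ and have the commutation relations of the $J_i$. We identify a function $a$ on $\Sp$ with $\gamma\mapsto a(\gamma\mathbf n)$. Functions on $\Sp$ then form the kernel of $L_3$, and $\sum L_i^2$ extends $\Lambda$. The expressions
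\[
\Gamma_k(a,b)=(-1)^k(L_-^ka)(L_+^kb),\qquad \Gamma^-_k(a,b)=\Gamma_k(a,b)-\Gamma_k(b,a)
\]
are functions on $\Sp$ and are rotation-equivariant. At the identity, in the coordinates $(x_1,x_2)$, we have $L_-a=(\partial_1-\mathrm i\partial_2)a$ and $L_+b=-(\partial_1+\mathrm i\partial_2)b$. Therefore
\[
\Gamma_0^-=0,\qquad \Gamma_1^-(a,b)=2\mathrm i\{a,b\}.
\]

For a matrix $A$, put $A_\gamma=U(\gamma)^{-1}AU(\gamma)$ and $\check A(\gamma)=e_0^\dagger A_\gamma e_0$. With $J_\pm=J_1\pm\mathrm iJ_2$ we have $L_\pm A_\gamma=[A_\gamma,J_\pm]$ and $J_+e_0=0$, so
\[
L_-^k\check A=e_0^\dagger A_\gamma J_-^ke_0,\qquad L_+^k\check B=(-1)^k(J_-^ke_0)^\dagger B_\gamma e_0 .
\]
The vectors $J_-^ke_0$, $0\leq k<N$, form an orthogonal basis, and their squared norms are $k!(N-1)\cdots(N-k)$. Inserting this basis between $A_\gamma$ and $B_\gamma$ gives
\begin{equation}\label{eq:product}
(AB)^{\vee}=\sum_{k=0}^{N-1}c_k(1/N)\,\Gamma_k(\check A,\check B),\qquad
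c_k(\epsilon)=\frac{\epsilon^k}{k!(1-\epsilon)\cdots(1-k\epsilon)} .
\end{equation}

\emph{Step 2: continuation in $1/N$.} Let $\epsilon$ be complex with $\abs\epsilon\leq\epsilon_0=1/(4\kappa\mu)$. Define $\beta=\beta(\epsilon)$ on $\Pol_{2\mu}$ to act on $V_l$ as multiplication by
\[
\beta_l=\sum_{k=1}^l\operatorname{artanh}(k\epsilon).
\]
Each summand has modulus at most $2k\abs\epsilon\leq1/\kappa$. Hence
\begin{equation}\label{eq:beta}
\abs{\beta_l-\beta_{l'}}\leq1\quad\text{whenever}\quad\abs{l-l'}\leq\kappa .
\end{equation}
Consider the $\Pol_{2\mu}$-valued function
\[
\Psi(\epsilon)=\frac{\sqrt{1-\epsilon^2}}{2\mathrm i\epsilon}\,e^\beta Me^{-\beta}g,\qquad
M=\sum_{k=1}^\kappa c_k(\epsilon)\,\Gamma_k^-(e^{-\beta}f,\cdot)\colon\Pol_\mu\to\Pol_{2\mu}.
\]
It is holomorphic on the disc, including at $\epsilon=0$. At $\epsilon=1/N$ we have $e^{-\beta_l}=b_l$, so \eqref{eq:bl} gives $(T_Na)^\vee=e^{-\beta}a$ for $a\in\Pol_{2\mu}$. Since $L_\pm^kf=0$ for $k>\kappa$, formula \eqref{eq:product} yields
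\begin{equation}\label{eq:PsiN}
\Psi(1/N)=\{f,g\}_N\qquad\text{for }N\geq4\kappa\mu .
\end{equation}

\emph{Step 3: a bound on the disc.} For $a\in V_l$ and $k\geq1$, the commutation relations give
\begin{equation}\label{eq:ladder}
L_\mp L_\pm^ka=\big(l(l+1)-k(k-1)\big)L_\pm^{k-1}a .
\end{equation}
Thus $L_\pm^k$ has $L^2$ operator norm at most $(2\mu)^k$ on $\Pol_\mu$. On a left-invariant space of functions of dimension $d$, the sum of the squared moduli of an orthonormal basis is constant, so $\norm F_{L^\infty}\lesssim\sqrt d\,\norm F_{L^2}$. The space $L_\pm^k\Pol_\kappa$ is left-invariant and has dimension at most $(2\kappa)^2$. Hence $\norm{L_\pm^ka}_{L^\infty}\lesssim(2\kappa)^{k+1}\norm a$ for $a\in\Pol_\kappa$. We also have $\abs{c_k(\epsilon)}\leq(2\epsilon_0)^k/k!$ for $k\leq\kappa$, and $\norm{e^{-\beta}f}\leq e$ by \eqref{eq:beta}. It follows that
\[
\norm M\lesssim\kappa\sum_{k\geq1}\frac{(8\kappa\mu\epsilon_0)^k}{k!}\lesssim\kappa .
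\]

The operator $e^\beta$ can be very large, but conjugation by it changes this bound only by a constant. Let $h=\operatorname{Re}\beta$. By the triangle rule, $M$ changes degrees by at most $\kappa$. So \eqref{eq:beta} shows that $z\mapsto e^{-z}e^{zh}Me^{-zh}$ is a finite sum of constant operators times exponentials $e^{\alpha z}$ with $\alpha\leq0$. This function is bounded for $\operatorname{Re}z\geq0$ and has norm $\norm M$ on the imaginary axis. By the Phragm\'en--Lindel\"of principle, its norm at $z=1$ is at most $\norm M$. Since $e^{\beta-h}$ is unitary, $\norm{e^\beta Me^{-\beta}}\leq e\norm M$.

Consequently $\norm{\Psi}\lesssim\kappa/\epsilon_0$ on the circle $\abs\epsilon=\epsilon_0$. By the maximum principle,
\begin{equation}\label{eq:Psibound}
\norm{\Psi(\epsilon)}\lesssim\kappa^2\mu\qquad\text{for }\abs\epsilon\leq\epsilon_0 .
\end{equation}

\emph{Step 4: the Taylor coefficients.} By bilinearity we may take $f\in V_{l_1}$ and $g\in V_{l_2}$, and project onto $V_{l_3}$. Put $n_i=l_i(l_i+1)-2$ and $v=n_1+n_2-n_3$. Apply the identity
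\[
\Lambda(FG)=(\Lambda F)G+F\Lambda G+2(L_3F)(L_3G)+(L_+F)(L_-G)+(L_-F)(L_+G)
\]
to $F=L_-^kf$ and $G=L_+^kg$, for which $L_3F=-kF$ and $L_3G=kG$. Using \eqref{eq:ladder} and antisymmetrizing in $f$ and $g$, we find for $k\geq1$ that
\[
\Gamma^-_{k+1}=(v+2-2k^2)\Gamma^-_k-\big(n_1+2-k(k-1)\big)\big(n_2+2-k(k-1)\big)\Gamma^-_{k-1}.
\]
Hence $\Gamma_2^-=v\Gamma_1^-$ and $\Gamma_3^-=(v^2-6v-n_1n_2)\Gamma_1^-$. Moreover,
\[
\beta_{l_3}-\beta_{l_1}-\beta_{l_2}=-\frac{\epsilon(v+2)}2+O(\epsilon^3),\qquad
\frac{\sqrt{1-\epsilon^2}}{1-\epsilon}=e^{\epsilon+O(\epsilon^3)}.
\]
So, up to $O(\epsilon^3)$, the component of $\Psi(\epsilon)$ is that of $\{f,g\}$ multiplied by
\[
e^{-\epsilon v/2}\Big(1+\frac{\epsilon v}{2(1-2\epsilon)}+\frac{\epsilon^2}{6}(v^2-6v-n_1n_2)\Big)
=1+\frac{\epsilon^2}{24}(v^2-4n_1n_2)+O(\epsilon^3).
\]
Thus $\Psi(\epsilon)=\{f,g\}+\epsilon^2\{f,g\}'+O(\epsilon^3)$.

\emph{Step 5: conclusion.} By \eqref{eq:Psibound} and Cauchy's estimates, the $k$th Taylor coefficient of $\Psi$ has norm $\lesssim\kappa^2\mu(4\kappa\mu)^k$. Together with \eqref{eq:PsiN}, this proves \eqref{eq:type} for $N\geq8\kappa\mu$.

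For $N<8\kappa\mu$, the same bounds on the coefficients reduce \eqref{eq:type} to the single estimate $\norm{\{f,g\}_N}\lesssim\kappa^2\mu$. Schur's lemma gives $\sum_m(T^N_{lm})^\dagger T^N_{lm}=\frac{2l+1}{4\pi}I$. By Cauchy--Schwarz, $T_Nf$ therefore has operator norm $\lesssim\kappa$. Hence $\norm{\{f,g\}_N}\lesssim N\kappa\lesssim\kappa^2\mu$.
\end{proof}

Summing over dyadic pieces, and using the triangle rule to control the degrees of the output, we obtain
\begin{equation}\label{eq:smooth}
\{f,g\}_N=\{f,g\}+N^{-2}\{f,g\}'+O(N^{-3})
\end{equation}
in every $H^k$, uniformly for $f$ and $g$ in bounded subsets of $C^\infty(\Sp)$. In particular $\{\cdot,\cdot\}'$ also satisfies \eqref{eq:inv}.

\subsection{The Gauss equation}
The separate terms in Arnold's curvature formula contain more derivatives than their sum. In the continuous case the Gauss equation~\cite{Mi} displays the cancellation. Zeitlin's metric has an exact counterpart, because it is induced by the immersion $A\mapsto(A^{-1}(p_Nx_i)A)_{i=1}^3$ of $\SU(N)$ in the Euclidean space $\mathfrak{su}(N)^3$. We give an algebraic proof that covers both cases.

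\begin{lemma}\label{lem:gauss}
The bilinear map $S_N(a,b)=Q\{a,Db\}_N$ is symmetric, and
\begin{equation}\label{eq:gauss}
R_N(a,b,c,d)=\an{S_N(a,d),S_N(b,c)}-\an{S_N(a,c),S_N(b,d)}.
\end{equation}
The same holds for $R$, with the Poisson bracket in place of $\{\cdot,\cdot\}_N$.
\end{lemma}

\begin{proof}
Write $[\cdot,\cdot]$ for either bracket. Since the $D_i$ are derivations,
\[
[a,Db]-[b,Da]=D[a,b].
\]
As $QD=0$, this gives the symmetry. Define $\nabla_ab=\Lambda^{-1}D^*[a,Db]$, so that $D\nabla_ab=(I-Q)[a,Db]$. The same identity gives $\nabla_ab-\nabla_ba=[a,b]$. Also, $\an{\nabla_ab,c}_{H^1}=\an{[a,Db],Dc}$ is skew in $b$ and $c$ by \eqref{eq:inv}. So $\nabla$ is the Levi-Civita product, and
\[
\an{\nabla_a\nabla_bc,d}_{H^1}=-\an{(I-Q)[b,Dc],[a,Dd]}.
\]
By the Jacobi identity and \eqref{eq:inv},
\[
\an{\nabla_{[a,b]}c,d}_{H^1}=\an{[[a,b],Dc],Dd}=\an{[a,Dc],[b,Dd]}-\an{[b,Dc],[a,Dd]}.
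\]
When these are inserted in the definition of the Riemann tensor, the terms without $Q$ cancel and \eqref{eq:gauss} remains.
\end{proof}

By \eqref{eq:smooth} and \eqref{eq:gauss}, on smooth functions we have $R_N=R+N^{-2}R'+O(N^{-3})$. The form $R'$ is obtained from \eqref{eq:gauss} by using $\{\cdot,\cdot\}'$ in one factor and $\{\cdot,\cdot\}$ in the other, in both possible ways.

\section{Proof of the sharp rates for sectional curvature}\label{sec:curv}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:hbar}. The letters $\kappa,\lambda,\mu,\nu$ denote dyadic numbers.

\subsection{The dyadic estimate}

\begin{proposition}\label{prop:dyadic}
Let $\lambda_1\leq\lambda_2\leq\lambda_3\leq\lambda_4$, and let $a_i$ have degrees in $[\lambda_i,2\lambda_i)$ and $\norm{a_i}=1$. The value of $R_N$ on $a_1,\dots,a_4$, taken in any order, has type
\[
(\lambda_1^3\lambda_2^3\lambda_3\lambda_4,\ \lambda_2\lambda_4),
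\]
with coefficients given by $R$ and $R'$. All three forms vanish unless $\lambda_4\leq4\lambda_3$.
\end{proposition}

\begin{proof}
If $\lambda_4\geq8\lambda_3$, the degrees of $a_4$ exceed the sum of those of $a_1,a_2,a_3$. The forms then vanish by rotation invariance.

For $i<k$, the symmetry of $S_N$ lets us put the derivative on the lower frequency: $S_N(a_i,a_k)=Q\{a_k,Da_i\}_N$. By Proposition~\ref{prop:bracket}, this has type $(\lambda_i^3\lambda_k,\lambda_i\lambda_k)$. The product rule now gives the claimed type for
\[
\an{S_N(a_1,a_3),S_N(a_2,a_4)}\quad\text{and}\quad\an{S_N(a_1,a_4),S_N(a_2,a_3)}.
\]

One pairing remains. The components of $S_N(a_1,a_2)$ lie in $\Pol_{4\lambda_2}$. If $\Pi$ is the projection onto that space, then
\[
\an{S_N(a_1,a_2),S_N(a_3,a_4)}=\an{S_N(a_1,a_2),\Pi\{a_3,Da_4\}_N}.
\]
For $h\in\Pol_{4\lambda_2}$ we have $\an{\{a_3,D_ia_4\}_N,h}=\an{\{h,a_3\}_N,D_ia_4}$, and likewise for $\{\cdot,\cdot\}$ and $\{\cdot,\cdot\}'$. Apply Proposition~\ref{prop:bracket} with $\kappa=4\lambda_2$ and $\mu=4\lambda_3$, and take the supremum over $\norm h=1$. This shows that $\Pi\{a_3,Da_4\}_N$ has type $(\lambda_2^2\lambda_3\lambda_4,\lambda_2\lambda_3)$. The first factor has type $(\lambda_1^3\lambda_2,\lambda_1\lambda_2)$, so the product rule and \eqref{eq:gauss} complete the proof.
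\end{proof}

\subsection{The upper bounds}
Let $(s,r)$ be admissible. Take four smooth functions, two of unit norm in $H^s$ and two of unit norm in $H^r$, and decompose them dyadically. The piece at frequency $\lambda$ has norm at most $\lambda^{-s}$ or $\lambda^{-r}$ times the $\lambda$th entry of a sequence in the unit ball of $\ell^2$.

Fix one of the finitely many orderings of the four frequencies, and call them $\kappa\leq\lambda\leq\mu\leq\mu'$. Only $\mu'\leq4\mu$ contributes. Since $s\geq r$, the product of the four Sobolev weights is at most $(\kappa\lambda)^{-s}(\mu\mu')^{-r}$. Apply Proposition~\ref{prop:dyadic}, then Cauchy--Schwarz in $(\kappa,\lambda)$, and finally Cauchy--Schwarz in $\mu$. The result is
\begin{equation}\label{eq:sum}
\abs{R_N-R}\lesssim\sup_\mu\mu^{2-2r}M_\mu,\qquad
M_\mu^2=\sum_{\kappa\leq\lambda\leq\mu}(\kappa\lambda)^{6-2s}\min\Big(1,\frac{\lambda\mu}N\Big)^4 .
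\end{equation}

The same argument bounds $\abs{R_N}+\abs R$, with the minimum replaced by $1$. In that case $\mu^{2-2r}M_\mu$ is at most a constant times $\mu^{8-2s-2r}$, $\mu^{2-2r}\log(2\mu)$, or $\mu^{2-2r}$, according as $s<3$, $s=3$, or $s>3$. These are bounded for admissible pairs. So $R$ extends continuously and the $R_N$ are uniformly bounded. Since $R_N\to R$ on smooth functions, convergence for all arguments follows by density.

It remains to evaluate \eqref{eq:sum}.

\emph{Case $s<3$.} Here $\rho=s+r-4\in[0,2)$. The sums are geometric, so
\[
\mu^{2-2r}M_\mu\lesssim\mu^{-2\rho}\min(1,\mu^2/N)^2\leq N^{-\rho}.
\]

\emph{Case $s=3$.} Here $\rho=r-1\in(0,2]$, and the sum over $\kappa$ has at most $\log_2(2\mu)$ terms. Put $\tau=\mu^2/N$. Then $M_\mu\lesssim\tau^2\sqrt{\log N}$ for $\tau\leq1$, and $M_\mu\lesssim\log(2\tau)\sqrt{\log N}$ for $\tau>1$. Since $\mu^{2-2r}=N^{-\rho}\tau^{-\rho}$, the supremum is $\lesssim N^{-\rho}\sqrt{\log N}$.

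In the remaining cases $s>3$. The sum over $\kappa$ is then bounded, and $M_\mu\lesssim1$. So the range $\mu\geq N$ contributes $\lesssim N^{2-2r}\leq N^{-\rho}$, and we may assume $\mu\leq N$.

\emph{Case $3<s<5$.} The sum over $\lambda$ is dominated by $\lambda\asymp\min(\mu,N/\mu)$. Thus $M_\mu\lesssim\mu^{7-s}N^{-2}$ for $\mu\leq\sqrt N$, and $M_\mu\lesssim(\mu/N)^{s-3}$ for $\mu\geq\sqrt N$. The resulting bound on $\mu^{2-2r}M_\mu$ is a power of $\mu$ on each interval. It is therefore largest at $\mu=1$, $\sqrt N$, or $N$, where it equals
\[
N^{-2},\qquad N^{-(s+2r-5)/2},\qquad N^{2-2r}.
\]

\emph{Case $s=5$.} Here $\rho=\min(2,2r-2)$, and
\[
\mu^{2-2r}M_\mu\lesssim N^{-2}\mu^{4-2r}\sqrt{\log\big(2\min(\mu,N/\mu)\big)} .
\]
This is $\lesssim N^{-2}$ for $r>2$, $\lesssim N^{2-2r}$ for $r<2$, and $\lesssim N^{-2}\sqrt{\log N}$ for $r=2$.

\emph{Case $s>5$.} Again $\rho=\min(2,2r-2)$, and $\mu^{2-2r}M_\mu\lesssim N^{-2}\mu^{4-2r}\leq N^{-\rho}$.

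This proves all the upper bounds in Theorem~\ref{thm:main}.

\subsection{Concentrating test functions}
The lower bounds come from a small vortex placed in two parallel shear flows. Use $y=(x_1,x_2)$ as coordinates on the northern hemisphere. Fix a real radial function $G\neq0$ in $C_c^\infty(\{\abs y<1/4\})$, and put $g^\mu=G(\mu y)$, extended by zero to $\Sp$.

\begin{lemma}\label{lem:scaling}
Let $f_1$ and $f_2$ be smooth functions that equal $y_1^2/2$ and $y_1^4/24$, respectively, near the support of $g=g^\mu$. Then $C(f_1,g)$ and $R'(f_1,g,g,f_2)$ depend only on $\mu$. As $\mu\to\infty$,
\begin{align*}
C(f_1,g)&\to-\int_{\mathbb R^2}\frac{\xi_2^4}{\abs\xi^2}\abs{\hat G}^2\,d\xi<0,\\
\mu^{-2}R'(f_1,g,g,f_2)&\to-\frac16\int_{\mathbb R^2}\frac{\xi_2^6}{\abs\xi^2}\abs{\hat G}^2\,d\xi<0,
\end{align*}
where $\hat G$ is the unitary Fourier transform.
\end{lemma}

\begin{proof}
The function $g$ is zonal, so $T_Ng$ and $T_N\Lambda g$ are diagonal and commute. Hence $D^*\{g,Dg\}_N=\{g,\Lambda g\}_N=0$, which gives $S_N(g,g)=\{g,Dg\}_N$. By \eqref{eq:gauss}, for $i=1,2$,
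\begin{equation}\label{eq:zonal}
R_N(f_1,g,g,f_i)=\an{\{f_1,Df_i\}_N,\{g,Dg\}_N}-\an{Q\{g,Df_1\}_N,\{g,Df_i\}_N}.
\end{equation}
We expand this by \eqref{eq:smooth} to obtain $R$ and $R'$. Since $\{\cdot,\cdot\}$ and $\{\cdot,\cdot\}'$ are bidifferential operators, only the values of $f_1$ and $f_2$ near the support of $g$ enter.

Pass to the coordinates $z=\mu y$. Then $g=G(z)$, and on its support $f_1=\mu^{-2}z_1^2/2$ and $f_2=\mu^{-4}z_1^4/24$. Let $\Omega=\partial_1\otimes\partial_2-\partial_2\otimes\partial_1$. As $\mu\to\infty$, with coefficients converging in $C^\infty_{\mathrm{loc}}$,
\[
\mu^{-1}D\to(\partial_2,-\partial_1,0),\qquad
\mu^{-2}\Lambda\to-\partial_1^2-\partial_2^2,\qquad
\mu^{-2}\{\cdot,\cdot\}\to\Omega .
\]
For plane waves with wave vectors $\xi$ and $\eta$ we have
\[
(\abs\xi^2+\abs\eta^2-\abs{\xi+\eta}^2)^2-4\abs\xi^2\abs\eta^2=-4(\xi\times\eta)^2 .
\]
So \eqref{eq:prime} gives $\mu^{-6}\{\cdot,\cdot\}'\to-\Omega^3/6$. The area element is $\mu^{-2}(1+o(1))\,dz$.

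Consider the first term of \eqref{eq:zonal}. Both $\Omega$ and $\Omega^3$ vanish on pairs of functions of $z_1$ alone. On the support of $g$ we therefore have
\[
\{f_1,Df_1\}=o(\mu^{-1}),\qquad\{f_1,Df_2\}=o(\mu^{-3}),\qquad\{f_1,Df_2\}'=o(\mu).
\]
Also $\{g,Dg\}=O(\mu^3)$ and $\{g,Dg\}'=O(\mu^7)$. The first term thus contributes $o(1)$ to $C(f_1,g)$ and $o(\mu^2)$ to $R'(f_1,g,g,f_2)$.

For the second term we have the following limits, in $C^\infty$ and with supports in a fixed disc:
\begin{gather*}
\mu^{-1}\{g,Df_1\}\to(0,\partial_2G,0),\qquad\mu^{-5}\{g,Df_1\}'\to0,\\
\mu\{g,Df_2\}\to(0,\tfrac12z_1^2\partial_2G,0),\qquad\mu^{-3}\{g,Df_2\}'\to-\tfrac16(0,\partial_2^3G,0).
\end{gather*}
It remains to pass to the limit in $Q$. For $a$ and $b$ with zero mean, the Green function of the sphere gives
\[
\an{\Lambda^{-1}a,b}=-\frac1{2\pi}\iint\log(\mu\abs{x-x'})\,a(x)b(x')\,dx\,dx',
\]
where the factor $\mu$ has no effect because the means vanish. The kernel $\log(\mu\abs{x-x'})$ differs from $\log\abs{z-z'}$ by $o(1)$, uniformly for bounded $z$ and $z'$. Apply this to \eqref{eq:Q}. If $F_\mu\to(0,u,0)$ and $\tilde F_\mu\to(0,\tilde u,0)$ in the above sense, we obtain
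\[
\mu^2\an{QF_\mu,\tilde F_\mu}\to\int_{\mathbb R^2}\Big(1-\frac{\xi_1^2}{\abs\xi^2}\Big)\overline{\hat u}\,\hat{\tilde u}\,d\xi .
\]
Inserting the four limits proves the lemma.
\end{proof}

We now choose the extensions $f_1$ and $f_2$. Fix $\chi\in C_c^\infty(\{\abs y<1/2\})$ with $\chi=1$ for $\abs y\leq1/4$. For $m=2,4$ and $1\leq\nu\leq\mu$, put
\[
\phi_m^\nu=\frac{y_1^m}{m!}\chi(\nu y),\qquad
\bar\phi_m^\mu=\frac1{\log_2(2\mu)}\sum_{\nu\leq\mu}\phi_m^\nu .
\]
All these functions equal $y_1^m/m!$ near the support of $g^\mu$.

Write $[f]_q=\sum_\lambda\lambda^q\norm{f_\lambda}$, so that $\norm f_{H^q}\lesssim[f]_q$. For a fixed $\Phi\in C_c^\infty(\{\abs y<1/2\})$ and each integer $k\geq0$, we have $\norm{\Lambda^k(\Phi(\nu y))}\lesssim\nu^{2k-1}$. The piece of $\Phi(\nu y)$ at frequency $\lambda$ therefore has norm $\lesssim\nu^{-1}\min(1,\nu/\lambda)^{2k}$. It follows that
\begin{equation}\label{eq:bumps}
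[g^\mu]_q\lesssim\mu^{q-1},\qquad[\phi_m^\nu]_q\lesssim\nu^{q-m-1}\qquad(q>0).
\end{equation}
It also follows that $\lambda^{m+1}\norm{(\phi_m^\nu)_\lambda}\lesssim\min(\lambda/\nu,\nu/\lambda)$. Young's inequality for sequences then gives
\begin{equation}\label{eq:log}
\norm{\bar\phi_m^\mu}_{H^{m+1}}\lesssim(\log2\mu)^{-1/2}.
\end{equation}

\subsection{Pairs that are not admissible}
Take $f=\phi_2^1$ if $r<1$. Take $f=\phi_2^\mu$ if $r\geq1$ and $s+r<4$. Take $f=\bar\phi_2^\mu$ if $(s,r)=(3,1)$. In each case $\norm f_{H^s}\norm{g^\mu}_{H^r}\to0$ by \eqref{eq:bumps} and \eqref{eq:log}, whereas $C(f,g^\mu)$ has a nonzero limit. So $C$ is unbounded on the unit ball. Each $C_N$ involves finitely many modes and is bounded there. Hence $E_N(s,r)=\infty$.

Suppose that $C_N(f,g)$ were bounded in $N$ for every pair in $H^s\times H^r$. Polarization and the uniform boundedness principle would then bound the $C_N$ uniformly on the unit ball. Their limit $C$ on smooth functions would be bounded too, a contradiction. This proves Theorem~\ref{thm:main}(ii).

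\subsection{The lower bounds}
Let $(s,r)$ be admissible. Part (ii) shows that $C_N\neq C$, so $E_N(s,r)>0$ for each $N$. It therefore suffices to treat large $N$.

Let $f_1$, $f_2$, and $g=g^\mu$ be as in Lemma~\ref{lem:scaling}, and put
\[
\mathcal E=\abs{(R_N-R-N^{-2}R')(f_1,g,g,f_2)}.
\]
By that lemma there are $\mu_0$ and $c_0>0$ with the following property: if
\begin{equation}\label{eq:cond}
\mu\geq\mu_0\quad\text{and}\quad\mathcal E\leq c_0N^{-2}\mu^2,
\end{equation}
then $\abs{(R_N-R)(f_1,g,g,f_2)}\geq c_0N^{-2}\mu^2$. The form $(R_N-R)(\cdot,g,g,\cdot)$ is symmetric, so its norm on $H^s$ equals that of its quadratic form. By \eqref{eq:bumps}, condition \eqref{eq:cond} therefore implies
\begin{equation}\label{eq:lower}
E_N(s,r)\gtrsim\frac{N^{-2}\mu^{4-2r}}{\norm{f_1}_{H^s}\norm{f_2}_{H^s}} .
\end{equation}

To verify \eqref{eq:cond}, decompose the four arguments dyadically. By Proposition~\ref{prop:dyadic}, four pieces with ordered frequencies $\lambda_1\leq\dots\leq\lambda_4\leq4\lambda_3$ contribute to $\mathcal E$ at most a constant times $N^{-3}K$ times the product of their norms, where
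\[
K=\lambda_1^3\lambda_2^6\lambda_3\lambda_4^4 .
\]

\emph{The scale $\mu\asymp\sqrt N$.} Let $f_2=\phi_4^\mu$, and let $f_1$ be one of $\phi_2^\mu$, $\phi_2^1$, $\bar\phi_2^\mu$. For $q\geq3$, \eqref{eq:bumps} gives
\[
[f_1]_q\lesssim\mu^{q-3},\qquad[f_2]_q\lesssim\mu^{q-5},\qquad[g]_q\lesssim\mu^{q-1}.
\]
Since $K\leq\lambda_1^3\lambda_2^3\lambda_3^4\lambda_4^4$, summing over all orderings gives $\mathcal E\lesssim N^{-3}\mu^{14-10}=N^{-3}\mu^4$. So \eqref{eq:cond} holds for large $N$ when $\mu$ is the largest dyadic number below a small fixed multiple of $\sqrt N$. The choices $f_1=\phi_2^\mu$ and $f_1=\phi_2^1$ in \eqref{eq:lower} give
\[
E_N(s,r)\gtrsim N^{-(s+r-4)}\quad\text{and}\quad E_N(s,r)\gtrsim N^{-(s+2r-5)/2}.
\]
For $s=3$, the choice $f_1=\bar\phi_2^\mu$ and \eqref{eq:log} give $E_N(3,r)\gtrsim N^{1-r}\sqrt{\log N}$.

\emph{The scales $\mu\asymp1$ and $\mu\asymp N$.} Let $\kappa,\kappa'$ be the frequencies of the pieces of $f_1,f_2$, and let $\lambda,\lambda'$ be those of the two pieces of $g$. Then
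\[
K\lesssim(\kappa\kappa')^{14}(\lambda\lambda')^{5/2}.
\]
Indeed, if $\lambda$ and $\lambda'$ are the two largest frequencies, they are comparable and the bound is immediate. Otherwise $\lambda_4\leq4\kappa\kappa'$, and we use $K\leq\lambda_4^{14}$. Consequently
\begin{equation}\label{eq:rem}
\mathcal E\lesssim N^{-3}\mu^3[f_1]_{14}[f_2]_{14}.
\end{equation}
Take the fixed functions $f_1=\phi_2^1$ and $f_2=\phi_4^1$. Then \eqref{eq:cond} holds for all $\mu$ between $\mu_0$ and a small fixed multiple of $N$. The two ends of this range give
\[
E_N(s,r)\gtrsim N^{-2}\quad\text{and}\quad E_N(s,r)\gtrsim N^{-(2r-2)}.
\]

\emph{The point $(5,2)$.} Take $f_1=\phi_2^1$ and $f_2=\bar\phi_4^\mu$. By \eqref{eq:bumps} and \eqref{eq:rem}, $\mathcal E\lesssim N^{-3}\mu^{12}$. So \eqref{eq:cond} holds for some $\mu\asymp N^{1/10}$. Now \eqref{eq:lower} and \eqref{eq:log} give $E_N(5,2)\gtrsim N^{-2}\sqrt{\log N}$.

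We have obtained each of the four exponents in $\rho$ and both logarithms. The proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Corollary~\ref{cor:hbar}]
Curvature is quadratic in the bracket, so the new curvature is $\theta C_N$ with $\theta=\hbar_N^2/\tilde\hbar_N^2$. The $C_N$ are uniformly bounded, so $\abs{\tilde E_N-E_N}\lesssim\abs{\theta-1}$.

Since $T_Nx_i=\hbar_NJ_i$, the two brackets agree on $V_1$. Formula \eqref{eq:gauss} then gives $C_N(x_1,x_3)=C(x_1,x_3)=2\pi/3$, and hence $\tilde E_N\gtrsim\abs{\theta-1}$. The two inequalities prove the first claim. For $\tilde\hbar_N=2/(N-1)$ we have $\abs{\theta-1}=2/(N+1)$. The second claim thus follows from \eqref{eq:diag} and the unboundedness of $C$ for $s<2$.
\end{proof}

\section{Proof of the convergence of Jacobi fields}\label{sec:jacobi}

We prove Theorem~\ref{thm:jacobi} by energy estimates. In this section constants may depend on $k$, on $T$, and on the smooth solution.

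\subsection{Stability}

\begin{lemma}\label{lem:stab}
For integers $k\geq0$, uniformly in $N$,
\[
\norm{\{f,g\}_N}_{H^k}\lesssim\norm f_{H^{k+3}}\norm g_{H^{k+1}},\qquad
\abs{\an{\{f,g\}_N,g}_{H^k}}\lesssim k\norm f_{H^{k+3}}\norm g_{H^k}^2 .
\]
\end{lemma}

\begin{proof}
Fix a dyadic $\kappa$ and apply Proposition~\ref{prop:bracket} to $\{f_\kappa,g_\mu\}_N$. The terms with $\mu\leq8\kappa$ have norm $\lesssim\kappa\mu^2\norm{f_\kappa}\norm{g_\mu}$. The terms with $\mu>8\kappa$ have norm $\lesssim\kappa^2\mu\norm{f_\kappa}\norm{g_\mu}$, and their degrees lie in the intervals $[\mu/2,4\mu]$, which have bounded overlap. Hence $\norm{\{f_\kappa,g\}_N}\lesssim\kappa^2\norm{f_\kappa}\norm g_{H^1}$. Summing over $\kappa$ proves the first estimate for $k=0$.

For general $k$, use $\norm g_{H^k}^2=\sum\norm{D_{i_1}\cdots D_{i_k}g}^2$ and the Leibniz rule. In the second estimate, the term in which all derivatives fall on $g$ vanishes by \eqref{eq:inv}.
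\end{proof}

\subsection{Convergence}
We first treat the underlying flow. Let $\omega_N=\iota_NW$, $\psi_N=\iota_NP$, and $e_\omega=\omega_N-\omega$. By \eqref{eq:smooth},
\[
\dot e_\omega=\{\psi_N,e_\omega\}_N+\{\Delta^{-1}e_\omega,\omega\}_N+O(N^{-2})
\]
in every $H^k$, and $e_\omega(0)=O(N^{-2})$ in every $H^k$. Lemma~\ref{lem:stab} gives
\[
\frac d{dt}\norm{e_\omega}_{H^k}^2\lesssim\big(1+k\norm{\omega_N}_{H^{k+1}}\big)\norm{e_\omega}_{H^k}^2+N^{-4}.
\]
For $k=0$, Gr\"onwall's inequality yields $\norm{e_\omega}\lesssim N^{-2}$ on $[0,T]$. Suppose that $\norm{e_\omega}_{H^{k-1}}\lesssim N^{-2}$. Since $\omega_N=\pi_N\omega+\pi_Ne_\omega$,
\[
\norm{\omega_N}_{H^{k+1}}\leq\norm\omega_{H^{k+1}}+N^2\norm{e_\omega}_{H^{k-1}}\lesssim1 .
\]
Gr\"onwall's inequality then gives $\norm{e_\omega}_{H^k}\lesssim N^{-2}$. By induction this holds for all $k$, and $\omega_N$ is bounded in every Sobolev norm.

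Now put $e_\zeta=\iota_NZ-\zeta$ and $e_\upsilon=\iota_NY-\upsilon$. By \eqref{eq:smooth},
\begin{align*}
\dot e_\zeta&=\{\psi_N,e_\zeta\}_N+\{\Delta^{-1}e_\zeta,\omega_N\}_N+\{\Delta^{-1}e_\omega,\zeta\}_N+\{\Delta^{-1}\zeta,e_\omega\}_N+O(N^{-2}),\\
\dot e_\upsilon&=\{\psi_N,e_\upsilon\}_N+\Delta^{-1}e_\zeta+\{\Delta^{-1}e_\omega,\upsilon\}_N+O(N^{-2}).
\end{align*}
The terms containing $e_\omega$ are $O(N^{-2})$ in every $H^k$, and so are the initial errors. By Lemma~\ref{lem:stab}, the quantity $u=\norm{e_\zeta}_{H^k}^2+\norm{e_\upsilon}_{H^k}^2$ satisfies $\dot u\lesssim u+N^{-4}$. Hence $u\lesssim N^{-4}$ on $[0,T]$, as claimed.

\subsection{Optimality}
Take $\psi=x_1x_2$, $\zeta=0$, and $\upsilon(0)=x_3^2-\frac13$. For $N\geq3$ we have $\psi_N=\psi$, $Z=0$, and $e_\upsilon(0)=0$. By \eqref{eq:smooth},
\[
\dot e_\upsilon=\{\psi,e_\upsilon\}_N+N^{-2}\{\psi,\upsilon\}'+O(N^{-3}).
\]
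The estimate just proved gives $\norm{\dot e_\upsilon}_{H^1}\lesssim N^{-2}$, so $\norm{e_\upsilon(t)}_{H^1}\lesssim tN^{-2}$. Integrating the equation, we find in $L^2$ that
\[
N^2e_\upsilon(t)=t\{\psi,\upsilon(0)\}'+O(t^2+t/N).
\]
Both $\psi$ and $\upsilon(0)$ lie in $V_2$, and $\{\psi,\upsilon(0)\}=2x_3(x_1^2-x_2^2)$ lies in $V_3$. So \eqref{eq:prime} gives $\{\psi,\upsilon(0)\}'=-\frac52\{\psi,\upsilon(0)\}\neq0$. For each sufficiently small fixed $t>0$, it follows that $\liminf_{N\to\infty}N^2\norm{e_\upsilon(t)}>0$. This completes the proof of Theorem~\ref{thm:jacobi}.

\end{document}
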